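\documentclass[10pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\CL}{C_{\lambda}(\mathbb{S}^1)}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Why is leo stable under rotations?]{Why is the leo property stable under composition with rotations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok, \v Cin\v c, Oprocha and Troubetzkoy proved that an open dense set of Lebesgue measure-preserving circle maps is invariant under inner and outer rotations and consists of locally eventually onto maps. We give a short proof from the definitions, and we identify the largest such set.
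\end{abstract}

\maketitle

\section{Introduction}

The continuous circle maps that preserve Lebesgue measure $\lambda$ are among the simplest non-invertible conservative systems. They form a space $\CL$ which is closed under composition and contains the rotations $r_\alpha$. Each $f\in\CL$ therefore lies in a two-parameter family
$$T_{\alpha,\beta}(f):=r_\alpha\circ f\circ r_\beta,\qquad \alpha,\beta\in[0,1),$$
and one may ask which dynamical properties the whole family shares.

For an interval exchange transformation, Athreya and Boshernitzan \cite{AB} showed that composition with almost every rotation is uniquely ergodic. Prompted by this, Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem 1]{BCOT} found an open dense subset of $\CL$ which is invariant under \emph{every} $T_{\alpha,\beta}$ and consists of \emph{locally eventually onto (leo)} maps. Their set is a union of small balls around specially prepared piecewise affine maps. This note starts from the following question.
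\begin{quote}
Is there a condition on the map itself from which openness, density, invariance and the leo property can all be read off?
\end{quote}

The most naive candidate works. Let $F\colon\R\to\R$ denote a lifting of $f$, let $|I|$ denote the length of a compact interval $I\subset\R$, and put
$$\OO:=\big\{f\in\CL\colon\ |F(I)|>|I|\text{ whenever }0<|I|\le1\big\}.$$
We prove the theorem of \cite{BCOT} in the following explicit form.

\begin{restatable}{thm}{mainthm}\label{thm:main}
The set $\OO$ is open and dense in $\CL$. Moreover,
\begin{enumerate}
\item all maps in $\OO$ are leo, and
\item $T_{\alpha,\beta}(\OO)\subset\OO$ for all $\alpha,\beta\in[0,1)$.
\end{enumerate}
\end{restatable}

The definition of $\OO$ does not look like an open condition, because a uniformly small perturbation can change a map completely on small scales. The key observation is that \emph{if a measure-preserving map does not stretch an arc, then it does not stretch the complementary arc either} (Lemma~\ref{lem:complement}). So only the lengths $1/2\le|I|\le1$ need to be tested, and openness follows by compactness. For density we compose an arbitrary $f\in\CL$ with an explicit zigzag map close to the identity.

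Let us compare this with the argument in \cite[Sections 5.2 and 5.3]{BCOT}, the only earlier proof known to us. It starts from the density of piecewise affine maps in $\CL$, raises the slopes above $4$ by window perturbations, and separates the critical values by a further surgery. It then establishes expansion and preimage estimates for the resulting maps and transfers them to nearby maps. None of these steps is needed here, and we quote no result from dynamics.

Several ingredients do come from earlier work. The proof in \cite{BCOT} also follows the growth of arcs and of their liftings. It uses inequality \eqref{e:weak} below, as well as the fact that $f^{-1}(f(A))$ has just one non-degenerate component when the arc $A$ is not stretched. Lemma~\ref{lem:complement} takes this fact one step further. Perturbation by composition with a zigzag near the identity was used by Minc and Transue \cite{MT}, and for measure-preserving maps by \v Cin\v c and Oprocha \cite{CO}, in both cases to produce crookedness.

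Our second result, which is not used in the proof of the first, says that $\OO$ cannot be enlarged. In particular $\OO$ contains the set constructed in \cite{BCOT}.

\begin{restatable}{thm}{maxthm}\label{thm:max}
Let $\mathcal U\subset\CL$ be an open set of transitive maps such that $T_{\alpha,\beta}(\mathcal U)\subset\mathcal U$ for all $\alpha,\beta\in[0,1)$. Then $\mathcal U\subset\OO$.
\end{restatable}

For Lebesgue measure-preserving interval maps, the leo property was shown to be generic in \cite{BT} and to hold on an open dense set in \cite{BCOTdense}. Further typical properties on the interval and on the circle are surveyed in \cite{BCOTsurvey}.

\section{Preliminaries}

\subsection{Notation}
Let $\Ci:=\R/\Z$, let $\phi\colon\R\to\Ci$ be the projection, and normalize $\lambda$ by $\lambda(\Ci)=1$. A continuous map $f\colon\Ci\to\Ci$ belongs to $\CL$ if $\lambda(f^{-1}(E))=\lambda(E)$ for all Borel sets $E$. We write $\rho$ for the uniform metric on $\CL$. All intervals in $\R$ are compact unless written otherwise. Note that $\lambda(\phi(I))=\min\{|I|,1\}$ for every interval $I$.

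\subsection{Dynamical properties}
A map $f\in\CL$ is \emph{leo} if every nonempty open set $U$ satisfies $f^k(U)=\Ci$ for some $k\in\N$. It is \emph{transitive} if $\bigcup_{k\ge0}f^k(U)$ is dense for every such $U$. A map that sends a proper non-degenerate closed arc into itself is not transitive.

\subsection{Liftings and lengths}
A \emph{lifting} of $f$ is a continuous map $F\colon\R\to\R$ with $\phi\circ F=f\circ\phi$. It is unique up to adding an integer, and $F(x+1)-F(x)$ is a constant integer, the \emph{degree} of $f$. Hence $|F(I)|$ does not depend on the choice of $F$ and does not change when $I$ is translated by an integer. The rotation $r_\alpha$ is the map with lifting $x\mapsto x+\alpha$.

Every $f\in\CL$ satisfies
\begin{equation}\label{e:weak}
|F(I)|\ge|I|\qquad\text{whenever }|I|\le1.
\end{equation}
Indeed, for $A:=\phi(I)$ we have $|F(I)|\ge\lambda(f(A))=\lambda(f^{-1}(f(A)))\ge\lambda(A)=|I|$.

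For $0<s\le1$ let
$$\delta_s(f):=\min\big\{|F(I)|-|I|\colon\ s\le|I|\le1\big\}.$$
The minimum is attained: it suffices to consider $I=[a,a+\ell]$ with $(a,\ell)$ in the compact set $[0,1]\times[s,1]$, and $|F(I)|=\max_IF-\min_IF$ is continuous in $(a,\ell)$.

\section{Two examples}

The first example, taken from \cite[Section 3]{BCOT}, shows the obstruction that the definition of $\OO$ rules out.

\begin{example}\label{ex:tent}
The tent map $f\in\CL$ has the lifting $F(x)=2\dist(x,\Z)$. For $0<t<1/2$ the interval $[-t,t]$ is mapped onto $[0,2t]$, which has the same length. Thus $r_{1-t}\circ f$ has an invariant arc and is not transitive. The complementary interval $[t,1-t]$ is mapped onto $[2t,1]$, so it keeps its length too.
\end{example}

The second example is the only perturbation needed for Theorem~\ref{thm:main}.

\begin{example}\label{ex:zigzag}
Define a continuous map $Z\colon\R\to\R$ (see Figure~\ref{fig:zigzag}) by
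$$Z(x)=\min\{5x,\,6-5x\}\ \text{ for }x\in[0,1],\qquad Z(x+1)=Z(x)+1.$$
For an integer $n\ge2$ let $g_n$ be the circle map with lifting $G_n(x):=Z(nx)/n$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.62]
\draw (3.2,0)--(0,0)--(0,5.6);
\draw[dotted] (0,0)--(3.2,3.2) node[right] {\small $y=x$};
\draw[dotted] (0,2.4)--(3.2,5.6) node[right] {\small $y=x+\frac{12}{5}$};
\draw[thick] (0,0)--(0.6,3)--(1,1)--(1.6,4)--(2,2)--(2.6,5)--(3,3);
\draw[dashed] (0.6,0)--(0.6,3)--(0,3);
\foreach \x in {0,1,2,3} \node[below] at (\x,0) {\small $\x$};
\node[below] at (0.6,0) {\small $\frac35$};
\foreach \y in {1,3,5} \node[left] at (0,\y) {\small $\y$};
\end{tikzpicture}
\caption{The zigzag $Z$ climbs three units and then descends two.}\label{fig:zigzag}
\end{figure}

\section{Leo on an open dense set}

\subsection{Complementary arcs}
The symmetry seen in Example~\ref{ex:tent} holds for every measure-preserving map.

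\begin{lemma}\label{lem:complement}
Let $f\in\CL$ and $a<b<a+1$, and put $I:=[a,b]$, $I':=[b,a+1]$. If $|F(I)|=|I|$, then $|F(I')|=|I'|$. Consequently,
\begin{equation}\label{e:half}
\OO=\{f\in\CL\colon\ \delta_{1/2}(f)>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A:=\phi(I)$ and $V:=\Int f(A)$. By assumption $f(A)$ is an arc of the same measure as $A$, so $f^{-1}(f(A))\setminus A$ is a null set. Its open subset $f^{-1}(V)\setminus A$ must then be empty. Thus the open set $f^{-1}(V)$ lies in $A$, and hence in $\Int A=\Ci\setminus\phi(I')$. This means that $\phi(F(I'))=f(\phi(I'))$ misses $V$. Therefore
$$\min\{|F(I')|,1\}\le1-\lambda(V)=|I'|<1,$$
and \eqref{e:weak} gives $|F(I')|=|I'|$.

If $f\in\OO$, then $\delta_{1/2}(f)>0$ because the minimum is attained. If $f\notin\OO$, then by \eqref{e:weak} some $I$ with $0<|I|\le1$ satisfies $|F(I)|=|I|$. Replacing $I$ by $I'$ when $|I|<1/2$, we get $\delta_{1/2}(f)=0$.
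\end{proof}

\subsection{Zigzags stretch}
Next we check three properties of the maps from Example~\ref{ex:zigzag}.

\begin{lemma}\label{lem:zigzag}
For every $n\ge2$ we have $g_n\in\CL$, $\rho(g_n,\mathrm{id})<3/n$, and $|G_n(J)|>|J|$ for all intervals $J$ with $|J|\ge1/n$.
\end{lemma}

\begin{proof}
Divide $\Ci$ into the arcs $A_k:=\phi([\frac kn,\frac{k+1}n])$, $k\in\Z/n\Z$. The map $g_n$ sends the successive fifths of $A_k$ affinely onto $A_k$, $A_{k+1}$, $A_{k+2}$, $A_{k+2}$, $A_{k+1}$. So each $A_j$ is covered by exactly five affine branches, all of slope $\pm5$, and $g_n$ preserves $\lambda$.

The function $Z(x)-x$ takes its minimum $0$ on $\Z$ and its maximum $\frac{12}5$ on $\Z+\frac35$. This gives the bound on $\rho(g_n,\mathrm{id})$. An interval $[a,b]$ of length at least $1$ contains a point $p\in\Z$ with $p\le a+1$ and a point $q\in\Z+\frac35$ with $q\ge b-1$. Hence
$$|Z([a,b])|\ge Z(q)-Z(p)=q-p+\tfrac{12}5\ge b-a+\tfrac25 .$$
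Rescaling by $1/n$ proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We can now prove the main result, which we restate.

\mainthm*

\begin{proof}
\emph{Openness.} If $f,h\in\CL$ and $\rho(f,h)<1/2$, then there are liftings with $\sup|F-H|=\rho(f,h)$. It follows that $|\delta_{1/2}(f)-\delta_{1/2}(h)|\le2\rho(f,h)$. So $\delta_{1/2}$ is continuous, and $\OO$ is open by \eqref{e:half}.

\emph{Density.} Let $f\in\CL$ and $n\ge2$. By Lemma~\ref{lem:zigzag}, $g_n\circ f\in\CL$ and $\rho(g_n\circ f,f)<3/n$. If $1/2\le|I|\le1$, then $|F(I)|\ge|I|\ge1/n$ by \eqref{e:weak}, so the same lemma gives
$$|G_n(F(I))|>|F(I)|\ge|I|.$$
Thus $g_n\circ f\in\OO$ by \eqref{e:half}.

\emph{Property (1).} Let $f\in\OO$ and let $U\subset\Ci$ be nonempty and open. Choose an interval $I$ with $\phi(I)\subset U$ and $s:=|I|\in(0,1)$. As long as $|F^k(I)|\le1$, the next application of $F$ increases the length by at least $\delta_s(f)>0$. Hence $|F^k(I)|>1$ for some $k$, and then $f^k(U)\supset\phi(F^k(I))=\Ci$.

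\emph{Property (2).} Let $f\in\OO$. The map $x\mapsto F(x+\beta)+\alpha$ is a lifting of $T_{\alpha,\beta}(f)\in\CL$. It sends an interval $I$ with $0<|I|\le1$ to one of length $|F(I+\beta)|>|I|$. Hence $T_{\alpha,\beta}(f)\in\OO$.
\end{proof}

\section{Maximality}

It remains to show that no larger open set has these properties. The rescaling below is similar to the one used in \cite[Section 4.2]{BCOTdense} to deform a measure-preserving interval map to the identity.

\maxthm*

\begin{proof}
Suppose that $f\in\mathcal U\setminus\OO$. By \eqref{e:weak} there is an interval $I=[a,a+\ell]$ with $|F(I)|=\ell\in(0,1]$. If $\ell=1$ and $f$ has degree $0$, then all intervals of length $1$ have the same image, and we choose $a$ to be a minimum point of $F$. The map $x\mapsto F(x+a)-\min_IF$ is a lifting of some $T_{\alpha,\beta}(f)\in\mathcal U$. Passing to this map, we may assume that $F([0,\ell])=[0,\ell]$. Transitivity now forces $\ell=1$.

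Thus $F$ maps $[0,1]$ onto itself, and it preserves Lebesgue measure there because $f\in\CL$. Since $F(1)-F(0)$ is the degree, our choice of $a$ leaves three possibilities for $(F(0),F(1))$. For $0<t<1$ define $F_t(x):=tF(x/t)$ on $[0,t]$, and on $[t,1]$ put
$$F_t(x):=\begin{cases}
x&\text{if }(F(0),F(1))=(0,1),\\
t-x&\text{if }(F(0),F(1))=(1,0),\\
-2\min\{x-t,\,1-x\}&\text{if }(F(0),F(1))=(0,0).
\end{cases}$$
In each case $F_t$ is continuous and $F_t(1)-F_t(0)=F(1)-F(0)$, so $F_t$ induces a continuous circle map $f_t$. This map sends each of the arcs $\phi([0,t])$ and $\phi([t,1])=\phi([t-1,0])$ onto itself and preserves $\lambda$ on both. So $f_t\in\CL$, and $f_t$ is not transitive. On the other hand $F_t\to F$ uniformly on $[0,1]$ as $t\to1$. Hence $f_t\in\mathcal U$ for $t$ close to $1$, a contradiction.
\end{proof}

\end{document}
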